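\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\lcm}{\mathrm{lcm}}

\title{A Short Proof of Zheng's Theorem on Abelian Automorphism Groups of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d\ge 3$ and $N\ge 3$. Consider a liftable finite abelian group of linear automorphisms of a smooth hypersurface of degree $d$ in $\PP^{N-1}$, which is the direct sum of a cyclic group and a group of order coprime to $d-1$. Zheng proved that such a group embeds into the diagonal automorphism group of a sum of Klein polynomials and at most one chain polynomial. We give a short, self-contained proof (Theorem \ref{theorem: main}). One inequality between dimensions of eigenspaces, applied to a sequence of subgroups, leaves enough room to write the polynomial down directly. We then recover the list of possible orders of linear automorphisms (Theorem \ref{theorem: order}).
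\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}
Fix integers $d\ge 3$ and $N\ge 3$, and let $V(F)\subset \PP^{N-1}$ be a smooth complex hypersurface of degree $d$. The projective transformations preserving $V(F)$ form a finite group $\Lin(V(F))$. For $N\ge 4$ and $(d,N)\ne(4,4)$, a theorem of Matsumura and Monsky \cite{MM63} identifies it with the full automorphism group. This paper is about its abelian subgroups.
\smallskip

Automorphisms of prime power order were studied by Gonz\'alez-Aguilera and Liendo \cite{GAL13}, and by the same authors with Montero \cite{GALM23}. Zheng \cite[Theorem 4.3]{Zhe22} treated all liftable abelian groups $G_1\oplus G_2$ with $G_1$ cyclic and $|G_2|$ coprime to $d-1$. He showed that each of them already acts diagonally on one of an explicit family of hypersurfaces, called simple, and deduced the possible orders of linear automorphisms for every $(d,N)$. His list is used, for instance, in the work of Zhu \cite{Zhu26} on quartic threefolds. Peng and Zheng \cite{PZ21} refined the method for cubic fourfolds and quartic surfaces, and Xie and Zheng \cite[\S 4]{XZ26} gave a streamlined account of the case where the whole group has order coprime to $d-1$. For the general case, the only proof we know of is the original one.
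\smallskip

That proof works with monomials. It normalizes a lifting, chooses a minimal chain of monomials $x_i^{d-1}x_j$ and a maximal family of Klein polynomials, locates an unused coordinate by excluding the others in turn, and ends by invoking the structure of the diagonal automorphism groups of simple hypersurfaces. Our purpose is to prove the theorem in full (Theorem \ref{theorem: main}) without any of these steps.
\smallskip

Here is the idea. We pass to a group of matrices $\langle g\rangle\times Q$ fixing $F$, where $|Q|$ is coprime to $d-1$ and the order of $g$ divides $(d-1)^l$, with $l$ minimal. To realize $Q$ on a sum of Klein polynomials, one variable for each \emph{distinct} character of $Q$ in $\CC^N$ is enough. The main point (Lemma \ref{lemma: large}) is that one of these characters occurs at least $l+1$ times. Discarding repetitions therefore frees enough variables to build a chain on which $g$ acts faithfully.
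\smallskip

Several ingredients are due to others. The integer $l$ and the shape of the final polynomial come from \cite{Zhe22}, and the iteration of $\chi\mapsto\chi^{1-d}$ from \cite{GAL13}. Lemma \ref{lemma: inequality} is an eigenspace form of a well-known smoothness criterion, see \cite{KS92}, \cite[Lemma 3.2]{OY19} and \cite[Lemma 4.1]{Zhe22}. It appears for groups of order coprime to $d-1$ in the proof of \cite[Theorem 4.2]{Zhe22} and in \cite[\S 4]{XZ26}, and for prime order dividing $d$ in \cite[\S 1]{GALM23}. The last two papers also use that it becomes an equality around a cycle. The closest precursor of Lemma \ref{lemma: large} is in \cite[\S 2]{PZ21}: if a longest chain of monomials enters a cycle of length $a\ge 2$ from outside, then there are $a-1$ further variables. What we add is Lemma \ref{lemma: large}, obtained by applying the inequality to subgroups, and the direct construction which it permits.
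\smallskip

Section \ref{section: notation} fixes the terminology, and Section \ref{section: eigenspace} contains the two lemmas. The main theorem is proved in Section \ref{section: abelian}. In Section \ref{section: order} we derive the list of orders from it.

\section{Notation and Preliminary Results}
\label{section: notation}
Throughout the paper we write
\[
e=1-d,\qquad E=\CC^N.
\]
Beyond linear algebra, we rely on two standard facts. First, fewer than $n$ homogeneous polynomials of positive degree on $\CC^n$ have a common zero other than the origin \cite[Chapter I, Theorem 7.2]{Har77}. Second, a quotient of a finite abelian group $A$ is isomorphic to a subgroup of $A$, as one sees by passing to character groups.

\subsection{Automorphism Groups and Liftings}
A homogeneous polynomial $F$ of degree $d$ on $E$ is \emph{smooth} if its partial derivatives $\partial_iF$ vanish simultaneously only at the origin. A matrix $h$ \emph{fixes} $F$ if $F\circ h=F$. We write $[h]$ for the class of $h$ in $\PGL(N,\CC)$, and $G_F$ for the subgroup of $\Lin(V(F))$ consisting of classes of diagonal matrices. A group acting linearly and faithfully on $V(F)$ is regarded as a subgroup of $\Lin(V(F))$.

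\begin{defn}
A subgroup $G\subset\PGL(N,\CC)$ is \emph{liftable} if some subgroup of $\GL(N,\CC)$, called a lifting, projects isomorphically onto $G$.
\end{defn}

To a liftable finite abelian group $G\subset \Lin(V(F))$ we attach the group
\begin{equation}
\label{equation: H}
H=\{h\in\GL(N,\CC) : [h]\in G,\ F\circ h=F\}.
\end{equation}
A matrix representing an element of $G$ can be rescaled so that it fixes $F$. Hence $G\cong H/\mu_d$, where $\mu_d$ is the group of scalar matrices in $H$, which has order $d$. The finite group $H$ is abelian, because its elements are scalar multiples of elements of a lifting of $G$.

\subsection{Simple Polynomials}
As in \cite{Zhe22}, the Klein polynomial and the chain
\[
x_1^{d-1}x_2+\cdots+x_{k-1}^{d-1}x_k+x_k^{d-1}x_1,\qquad
x_1^{d-1}x_2+\cdots+x_{k-1}^{d-1}x_k+x_k^{d}
\]
are said to have \emph{type $K_k$} and \emph{type $T_k$} respectively. For $k=1$ both are $x_1^d$, which we count as type $K_1$. A sum of such polynomials in disjoint sets of variables, in which every variable occurs, is called \emph{simple}. The summands are its \emph{components}, and it is \emph{$K$-pure} if they are all Klein polynomials. Note that a diagonal matrix fixes $x^{d-1}y$ exactly when its entry at $y$ is the $e$-th power of its entry at $x$.
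\smallskip

Simple polynomials are smooth. It is enough to check this for one component $F$ with $k\ge 2$. At a critical point, let $m_1,\dots,m_k$ be the values of its monomials. For type $K_k$, the equations $x_i\partial_iF=0$ read $m_{i-1}=em_i$ with indices modulo $k$, so all $m_i$ vanish because $e^k\neq 1$. For type $T_k$ they give $m_1=0,\dots,m_k=0$ in turn, and in particular $x_k=0$. In both cases, $x_i\ne 0$ would force $x_{i+1}=0$, and then $\partial_{i+1}F=x_i^{d-1}\ne 0$.

\section{Eigenspaces of Automorphisms}
\label{section: eigenspace}
In this section $F$ is a smooth polynomial of degree $d$ on $E$. For a character $\chi$ of a finite abelian group $A\subset\GL(N,\CC)$, put
\[
E_\chi=\{v\in E : av=\chi(a)v \text{ for all } a\in A\}.
\]
Then $E=\bigoplus_\chi E_\chi$. We call $\chi$ a \emph{weight} of $A$ if $E_\chi\ne 0$.

\begin{lem}
\label{lemma: inequality}
If a finite abelian group $A\subset\GL(N,\CC)$ fixes $F$, then $\dim E_\chi\le\dim E_{\chi^e}$ for every character $\chi$ of $A$. In particular, if $\chi$ is a weight, so is $\chi^e$.
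\end{lem}
\begin{proof}
Choose coordinates in which $A$ is diagonal, with characters $\chi_1,\dots,\chi_N$. Differentiating $F\circ a=F$ and evaluating at $v\in E_\chi$ gives
\[
\chi_i(a)\,\chi(a)^{d-1}\,\partial_iF(v)=\partial_iF(v)\qquad (a\in A).
\]
So $\partial_iF$ vanishes on $E_\chi$ unless $\chi_i=\chi^e$. By smoothness, the remaining $\dim E_{\chi^e}$ partial derivatives have no common zero in $E_\chi\setminus\{0\}$. Their number is therefore at least $\dim E_\chi$.
\end{proof}

\begin{defn}
Let $u$ be a matrix or a root of unity whose order divides a power of $d-1$. The \emph{depth} of $u$ is the least $j\ge 0$ such that $u^{e^j}=1$.
\end{defn}

\begin{lem}
\label{lemma: large}
Let $\langle g\rangle\times Q\subset\GL(N,\CC)$ be a finite abelian group fixing $F$, where $g$ has depth $l$ and $|Q|$ is coprime to $d-1$. Then $Q$ has a weight $\psi$ with $\dim E_\psi\ge l+1$.
\end{lem}
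\begin{proof}
The map $\chi\mapsto\chi^e$ is a permutation of the characters of $Q$. For such a character $\chi$ and for $j\ge 0$, let
\[
n_j(\chi)=\dim\{v\in E_\chi : g^{e^j}v=v\},
\]
and put $n_{-1}(\chi)=0$. Lemma \ref{lemma: inequality}, applied to the character $(1,\chi)$ of the subgroup $\langle g^{e^j}\rangle\times Q$, says that $n_j(\chi)\le n_j(\chi^e)$. Hence $n_j$ is constant on each cycle of the permutation. The same is then true of $n_j(\chi)-n_{j-1}(\chi)$, which counts the eigenvalues of depth $j$ of $g$ on $E_\chi$.
\smallskip

Since $g$ is diagonalizable, it has an eigenvalue of depth $l$. So $\langle g\rangle\times Q$ has a weight $(\alpha,\psi)$ with $\alpha(g)$ of depth $l$. For $0\le i\le l$, Lemma \ref{lemma: inequality} shows that $(\alpha^{e^i},\psi^{e^i})$ is a weight too. Thus $g$ has an eigenvalue of depth $l-i$ on $E_{\psi^{e^i}}$, and by the first paragraph it has one on $E_\psi$. All the depths $0,1,\dots,l$ therefore occur on $E_\psi$.
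\end{proof}

\begin{rmk}
The passage to subgroups is essential. Take $d=3$, and let $\alpha$ and $\psi$ be faithful characters of $\ZZ/2$ and $\ZZ/33$. The six weights $(\alpha,\psi)$ and $(1,\psi^{e^i})$, $0\le i\le 4$, satisfy the inequalities of Lemma \ref{lemma: inequality} for $\ZZ/2\times\ZZ/33$. They are excluded by the subgroup $\ZZ/33$, for which $\dim E_\psi=2$ and $\dim E_{\psi^e}=1$.
\end{rmk}

\section{Abelian Automorphism Groups}
\label{section: abelian}
We begin with the coprime case \cite[Theorem 4.2]{Zhe22}, where we argue as in \cite[\S 4]{XZ26}.

\begin{thm}
\label{theorem: coprime}
Fix $d\ge 3$ and $N\ge 3$. Let $V(F)\subset\PP^{N-1}$ be a smooth hypersurface of degree $d$, and let $G\subset\Lin(V(F))$ be a liftable finite abelian group of order coprime to $d-1$. Then, in suitable coordinates on $\PP^{N-1}$, we have $G\subset G_{F_0}$ for a $K$-pure polynomial $F_0$ of degree $d$.
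\end{thm}
\begin{proof}
The group $H$ of \eqref{equation: H} has order $d|G|$, which is coprime to $e$, so $\chi\mapsto\chi^e$ permutes its characters. By Lemma \ref{lemma: inequality}, $\dim E_\chi$ is constant on each cycle. Choose coordinates $x_{\chi,i}$, $1\le i\le\dim E_\chi$, on each $E_\chi$. Then $F_0=\sum_{\chi,i}x_{\chi,i}^{d-1}x_{\chi^e,i}$ is $K$-pure and is fixed by $H$.
\end{proof}

We come to the main theorem, \cite[Theorem 4.3]{Zhe22}. The original statement allows any number $N_0\le N$ of variables, and we arrange that $N_0=N$.

\begin{thm}
\label{theorem: main}
Fix $d\ge 3$ and $N\ge 3$. Let $V(F)\subset\PP^{N-1}$ be a smooth hypersurface of degree $d$, and let $G\subset\Lin(V(F))$ be a liftable finite abelian group. Suppose that $G=G_1\oplus G_2$ with $G_1$ cyclic and $\gcd(|G_2|,d-1)=1$. Then $G$ is isomorphic to a subgroup of $G_{F_0}$ for some simple polynomial $F_0$ of degree $d$ in $N$ variables. One can take $F_0$ to be $K$-pure if $\gcd(|G|,d-1)=1$, and to have exactly one component of type $T_{\ge 2}$ otherwise.
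\end{thm}
\begin{proof}
By Theorem \ref{theorem: coprime} we may assume $\gcd(|G|,d-1)\ne 1$. Write the group \eqref{equation: H} as $H=P\times Q$, where $|P|$ divides a power of $d-1$ and $|Q|$ is coprime to $d-1$. The group $P$ is nontrivial. It meets $\mu_d$ trivially and has trivial image in $G_2$, so it embeds into $G_1$. Thus $P=\langle g\rangle$, with $g$ of some depth $l\ge 1$.
\smallskip

We first count variables. Let $S$ be the set of weights of $Q$. By Lemmas \ref{lemma: inequality} and \ref{lemma: large}, the map $\chi\mapsto\chi^e$ permutes $S$, and some $\psi\in S$ satisfies $\dim E_{\psi^e}\ge\dim E_\psi\ge l+1$. If $\psi^e=\psi$, then $N\ge |S|+l$, and we put $\theta=\psi$. If $\psi^e\ne\psi$, then $N\ge|S|+2l\ge |S|+1+l$, and we let $\theta$ be the trivial character of $Q$. Either way,
\[
\theta^e=\theta\qquad\text{and}\qquad r:=N-|S\cup\{\theta\}|-l\ge 0.
\]

Take $N$ new variables $x_\chi$ (for $\chi\in S\cup\{\theta\}$), $y_1,\dots,y_l$ and $z_1,\dots,z_r$, and define
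\[
F_0=\sum_{\chi\in S\cup\{\theta\}}x_\chi^{d-1}x_{\chi^e}
+\bigl(y_1^{d-1}y_2+\cdots+y_{l-1}^{d-1}y_l+y_l^{d-1}x_\theta\bigr)
+\sum_{j=1}^r z_j^d .
\]
The bracket and the term $x_\theta^d$ of the first sum form a component of type $T_{l+1}$. The other cycles of $\chi\mapsto\chi^e$ and the terms $z_j^d$ give Klein components. So $F_0$ has the required shape.
\smallskip

Let $\zeta$ be a root of unity of the same order as $g$. Define a diagonal representation $\rho$ of $H$ by letting $g^kq$, for $k\in\ZZ$ and $q\in Q$, act as
\[
x_\chi\mapsto\chi(q)\,x_\chi,\qquad
y_i\mapsto\zeta^{ke^{i-1}}\theta(q)\,y_i,\qquad
z_j\mapsto z_j .
\]
It fixes every monomial of $F_0$, because $\theta^e=\theta$ and $\zeta^{e^l}=1$. We obtain a homomorphism $H\to G_{F_0}$.
\smallskip

Suppose that $\rho(g^kq)$ is scalar. Comparing its entries at $y_1$ and $x_\theta$ gives $\zeta^k=1$, so $g^k=1$. Comparing its entries at the $x_\chi$ shows that all weights of $Q$ agree at $q$, so $q$ is scalar. Hence the kernel of $H\to G_{F_0}$ lies in $\mu_d$, and $G\cong H/\mu_d$ is a quotient of the image. As the image is a finite abelian group, it has a subgroup isomorphic to $G$.
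\end{proof}

\section{Application to Orders of Automorphisms}
\label{section: order}
We finish by deducing \cite[Theorem 4.8]{Zhe22}. Here too, the structure of $G_{F_0}$ is not needed.

\begin{thm}
\label{theorem: order}
Fix $d\ge 3$ and $N\ge 3$. If a smooth hypersurface of degree $d$ in $\PP^{N-1}$ has a linear automorphism of order $n$, then so does one defined by a simple polynomial with at most one component of type $T_{\ge 2}$. Moreover, $n$ divides one of the following numbers, where $M_a=|1-(1-d)^a|$:
\begin{enumerate}[(i)]
\item $M_N/d$;
\item $(d-1)^{N-1}$;
\item $M_a$, with $1\le a\le N-1$;
\item $\lcm(M_{a_1},\dots,M_{a_t})$, with $t\ge 2$, $1\le a_1<\cdots<a_t$ and $\sum a_i\le N$;
\item $\lcm(M_{a_1},\dots,M_{a_t},(d-1)^{b-1})$, with $t\ge 1$, $b\ge 2$, $1\le a_1<\cdots<a_t$ and $b+\sum a_i\le N$.
\end{enumerate}
\end{thm}
\begin{proof}
A cyclic group of order $n$ is liftable, since a matrix representing a generator can be rescaled to have order $n$. Theorem \ref{theorem: main} then gives a simple polynomial $F_0$ as required, and a diagonal matrix $h$ fixing $F_0$ such that $[h]$ has order $n$.
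\smallskip

On each component of $F_0$ the entries of $h$ have the form $u,u^e,u^{e^2},\dots$, and the last monomial imposes $u^M=1$, where $M=M_a$ for type $K_a$ and $M=d(d-1)^{b-1}$ for type $T_b$. Since $e\equiv 1\pmod d$, each $M$ is a multiple of $d$. If there is only one component, then $u^{M/d}$ is a $d$-th root of unity and equals its own $e$-th power. So $h^{M/d}$ is scalar, which gives (i) or (ii).
\smallskip

If there are several components, then at least one is of Klein type, and $n$ divides the least common multiple of their numbers $M$. This multiple does not change when we omit repeated values of $a$ and replace $d(d-1)^{b-1}$ by $(d-1)^{b-1}$. We get (v) if $F_0$ has a component of type $T_{\ge2}$, and (iii) or (iv) if it has none.
\end{proof}

\begin{rmk}
For cubic fourfolds we have $(d,N)=(3,6)$, and $M_1,\dots,M_6$ are $3$, $3$, $9$, $15$, $33$, $63$. Cases (i) and (ii) give $21$ and $32$. Cases (iii) and (iv) give divisors of $9$, $15$ or $33$. Case (v) gives divisors of $48$, $24$, $36$, $30$ for $a_t=1,2,3,4$ respectively. This recovers the six numbers $21$, $30$, $32$, $33$, $36$, $48$ of \cite[Proposition 5.1]{Zhe22}. The uniqueness of the corresponding fourfolds, also shown there, is a separate statement which we do not treat.
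\end{rmk}

\end{document}
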